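# Two explicit tensors separate the six natural symmetric tensor norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carando and Galicer proved that there are exactly six natural symmetric tensor norms of each order $n\ge3$, and determined their dominations and polynomial ideals. We give a short, direct proof over both the real and the complex scalars. All the non-dominations follow from evaluating the norms on two explicit tensors with coefficients $\pm1$. The ideals follow from one inequality and the Hahn–Banach theorem.

## 1. The theorem

Fix $n\ge 3$ and $\mathbb K=\mathbb R$ or $\mathbb C$. We write $f_1\cdots f_n\in\otimes^{n,s}E$ for the average of $f_1\otimes\dots\otimes f_n$ over all orderings of the factors. For an operator $T$ we abbreviate $(\otimes^{n,s}T)\xi$ to $T\xi$. The symmetric injective and projective norms are denoted by $\varepsilon$ and $\pi$.

An *s-tensor norm* $\beta$ assigns to each Banach space $E$ a norm $\beta(\,\cdot\,;E)$ on $\otimes^{n,s}E$, with $\varepsilon\le\beta\le\pi$ and with the *mapping property*
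$$\beta(T\xi;F)\le\|T\|^n\beta(\xi;E)\qquad(T:E\to F).$$
As in [CG], all s-tensor norms are *finitely generated*: $\beta(\xi;E)$ is the infimum of $\beta(\xi;M)$ over the finite-dimensional $M\subset E$ with $\xi\in\otimes^{n,s}M$.

For finite-dimensional $E$, the *dual* $\beta'(\,\cdot\,;E)$ is the norm dual to $\beta(\,\cdot\,;E')$ under the pairing $\langle f^n,\varphi^n\rangle=\varphi(f)^n$. It is extended to all $E$ by finite generation. Thus $\beta''=\beta$, $\pi'=\varepsilon$, and duality reverses inequalities.

Let $J_E:E\to\ell_\infty(B_{E'})$ and $Q_E:\ell_1(B_E)\to E$ be the canonical embedding and quotient map. The *injective hull* $I\beta=/\beta\backslash$ and the *projective hull* $P\beta=\backslash\beta/$ are given by
$$
I\beta(\xi;E)=\beta\big(J_E\xi;\ell_\infty(B_{E'})\big),\qquad
P\beta(\xi;E)=\inf_{Q_E\eta=\xi}\beta\big(\eta;\ell_1(B_E)\big).\tag{1}
$$
A norm is *natural* if it is obtained from $\pi$ by finitely many applications of $I$, $P$ and duality. We write $\beta\preceq\gamma$, and say that $\gamma$ *dominates* $\beta$, if $\beta\le c\gamma$ for a constant $c$ independent of the space.

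**Theorem** (Carando–Galicer [CG, Theorem 3.2]). *There are exactly six natural s-tensor norms of order $n\ge3$. They satisfy*
$$
\varepsilon\ \le\ IP\varepsilon\ \le\ \left\{\begin{matrix}I\pi\\ P\varepsilon\end{matrix}\right\}\ \le\ PI\pi\ \le\ \pi,\tag{2}
$$
*and there are no dominations among them other than those implied by (2). In particular, no two are equivalent. Their associated maximal polynomial ideals are, isometrically, as follows.*

| Norm | Ideal |
|---|---|
| $\pi$ | $\mathcal P_I$ (integral polynomials) |
| $PI\pi$ | $(\mathcal P_I\circ\mathcal L_1^{-1})\circ\mathcal L_\infty$ |
| $I\pi$ | $\mathcal P_I\circ\mathcal L_1^{-1}$ |
| $P\varepsilon$ | $\mathcal P_e$ (extendible polynomials) |
| $IP\varepsilon$ | $\mathcal P_e\circ\mathcal L_1^{-1}$ |
| $\varepsilon$ | $\mathcal P$ (all continuous polynomials) |

The notation for the ideals is recalled in Section 4.

### The previous proof

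The only earlier proof I know is that of [CG]. It has three substantial parts.

1. To show $I\pi\not\preceq P\varepsilon$, it quotes the existence of extendible non-integral polynomials, due to Varopoulos, Pérez-García and Carando–Dimant [V, PG, CD].
2. To show $P\varepsilon\not\preceq I\pi$, it passes to full tensor norms by Floret's extension theorem [F] and checks that this passage respects hulls. It then lowers the order to two and quotes the known relations among Grothendieck's fourteen natural norms.
3. To identify the ideals, it proves a polynomial cyclic composition theorem and a formula for adjoints of composition ideals. It also uses accessibility and the isometric Aron–Berner extension theorem for maximal ideals.

### What is new

The proof below uses none of these results. Parts 1 and 2 are replaced by direct estimates for two explicit symmetric tensors on $\ell_1^N$, $\ell_2^N$ and $\ell_\infty^N$ (Proposition 2). These estimates give gaps that are powers of the dimension. They also give $\pi\not\preceq PI\pi$, which is not argued separately in the arXiv version of [CG]. Part 3 is replaced by the single inequality (7).

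The outside facts used are Hahn–Banach, polarization, local reflexivity and the local structure of $L_1$ and $L_\infty$. The last two enter only through the routine Lemma 1, which is proved in the appendix. Grothendieck's inequality is proved where it is needed.

The techniques behind the estimates are known:

- Blei [B] studied the forms $\sum\theta_{ijk}x_{ij}y_{ik}z_{jk}$ as a source of counterexamples to a trilinear Grothendieck inequality, whose failure was found by Varopoulos [V].
- Estimate (5) is the Cauchy–Schwarz argument of Babai, Nisan and Szegedy [BNS]; see also [FG]. Briët and Palazuelos [BP] used a related argument for another trilinear counterexample.
- Lemma 3 is the textbook truncation proof of Grothendieck's inequality [DJT, Chapter 1], applied to symmetric tensors.

## 2. Reduction to three separations

We use the following formal properties of the hulls; compare [DF, §§13, 20] and [CG2].

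**Lemma 1.** *Let $\beta$ be an s-tensor norm.*

1. *$I\beta$ and $P\beta$ are s-tensor norms with $I\beta\le\beta\le P\beta$. The operations $I$ and $P$ are monotone and idempotent.*
2. *$I\beta=\beta$ on every $L_\infty(\mu)$, and $P\beta=\beta$ on every $L_1(\mu)$.*
3. *$I\beta(\xi;E)$ is the supremum of $\beta(A\xi;\ell_\infty^m)$ over all $m$ and all contractions $A:E\to\ell_\infty^m$.*
4. *$(P\beta)'=I(\beta')$ and $(I\beta)'=P(\beta')$.*
5. *$\beta(\xi;E'')=\beta(\xi;E)$ for $\xi\in\otimes^{n,s}E$.*

The inequalities (2) follow from Lemma 1(1), because $\varepsilon\le I\pi$ and $P\varepsilon\le\pi$.

Duality permutes the six norms:
$$\pi\leftrightarrow\varepsilon,\qquad I\pi\leftrightarrow P\varepsilon,\qquad PI\pi\leftrightarrow IP\varepsilon .$$
Applying $I$ to $I\pi\le PI\pi\le\pi$ gives $IPI\pi=I\pi$. Since also $I\varepsilon=\varepsilon$ and $I^2=I$, the list is closed under $I$. By duality it is closed under $P$. Hence it consists of exactly the natural norms.

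To exclude further dominations, it suffices to prove
$$
\text{(a)}\ \ I\pi\not\preceq P\varepsilon,\qquad
\text{(b)}\ \ P\varepsilon\not\preceq I\pi,\qquad
\text{(c)}\ \ \pi\not\preceq PI\pi .
$$
Indeed, suppose that $\beta\preceq\gamma$ is a domination not implied by (2).

- If $\beta=\pi$, then $\gamma\le PI\pi$, which contradicts (c).
- If $\gamma=\varepsilon$, duality reduces us to the preceding case.
- Otherwise $\beta\in\{I\pi,P\varepsilon,PI\pi\}$, $\gamma\in\{I\pi,P\varepsilon,IP\varepsilon\}$ and $\beta\neq\gamma$. Then one of $I\pi,P\varepsilon$ lies below $\beta$ and the other lies above $\gamma$. This contradicts (a) or (b).

## 3. The two tensors

Let $q\ge2$ be a power of $2$, and let $\chi:\mathbb F_q\to\{\pm1\}$ be a nontrivial additive character. For $c\ne0$, the rows of the matrix $(\chi(cij))_{i,j\in\mathbb F_q}$ are distinct characters, so
$$
q^{-1/2}\big(\chi(cij)\big)_{i,j}\ \text{ is an orthogonal matrix.}\tag{3}
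$$
With all indices running over $\mathbb F_q$, put
$$
u=t^{\,n-3}\sum_{i,j,k}\chi(ijk)\,x_{ij}\,y_{ik}\,z_{jk},
\qquad
v=t^{\,n-2}\sum_{i,j}\chi(ij)\,x_i\,y_j .
$$
In each formula, the letters denote the distinct unit vectors of $\mathbb K^N$. Thus $N=3q^2+1$ for $u$ and $N=2q+1$ for $v$. In this section $\ell_r$ means $\ell_r^N$, and $C=8e^n$.

**Proposition 2.** *The following estimates hold:*
$$
\begin{array}{lll}
\text{(a)}&P\varepsilon(u;\ell_\infty)\le1,& I\pi(u;\ell_\infty)\ge q^{1/4}/(\sqrt2\,n!);\\[3pt]
\text{(b)}&I\pi(v;\ell_2)\le Cq^{1/2},& P\varepsilon(v;\ell_2)\ge q^{3/2}/(C\,n!);\\[3pt]
\text{(c)}&PI\pi(v;\ell_1)\le Cq^{3/2},\quad& \pi(v;\ell_1)\ge q^2/n! .
\end{array}
$$

Letting $q\to\infty$ gives the three separations.

A tensor $\xi\in\otimes^{n,s}\mathbb K^N$ is a homogeneous polynomial in the unit vectors. By definition, $\varepsilon(\xi;\ell_r)$ is the supremum of its modulus when the letters are replaced by the coordinates of a point in the unit ball of $\ell_{r'}$, where $1/r+1/r'=1$.

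Distinct monomials are orthogonal for the pairing, and a monomial with exponent vector $\alpha$ pairs with itself to give $\alpha!/n!\ge1/n!$. So if $\xi$ is a sum of $D$ distinct monomials with signs $\pm1$, then for every s-tensor norm $\beta$,
$$
\beta(\xi;\ell_r)\,\beta'(\xi;\ell_{r'})\ \ge\ \langle\xi,\xi\rangle\ \ge\ D/n!.\tag{4}
$$
Here $D=q^3$ for $u$ and $D=q^2$ for $v$. All three lower bounds will come from (4).

### Proof of (a)

Replace the letters in $u$ by scalars, with $|t|\le1$, and put $S_{ij}=\sum_k\chi(ijk)y_{ik}z_{jk}$. With $\|\cdot\|_2$ denoting the Euclidean norm of an array, Cauchy–Schwarz gives
$$|u|\le\|x\|_2\|S\|_2\le\|x\|_2\|y\|_2\|z\|_2 .$$
Hence $\varepsilon(u;\ell_2)\le1$.

Suppose instead that all the scalars have modulus at most $1$. Then $\|x\|_2\le q$ and
$$
\|S\|_2^2=\sum_{k,l}\ \sum_{i,j}\chi\big((k-l)ij\big)\,(y_{ik}\overline{y_{il}})\,(z_{jk}\overline{z_{jl}})
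\ \le\ q\cdot q^2+q^2\cdot q^{3/2}\ \le\ 2q^{7/2}.\tag{5}
$$
Indeed, the inner sum has modulus at most $q^2$ if $k=l$, and at most $q^{3/2}$ if $k\ne l$, by (3). Hence $\varepsilon(u;\ell_1)\le\sqrt2\,q^{11/4}$. Lemma 1(2) and (4) now give
$$I\pi(u;\ell_\infty)=\pi(u;\ell_\infty)\ge q^{1/4}/(\sqrt2\,n!).$$

For the upper bound, let $L_1=L_1(\{\pm1\}^N)$ with the uniform probability. The identity $\ell_2\to\ell_\infty$ is the product $BA$ of the contractions
$$A:\ell_2\to L_1,\quad (Aa)(\sigma)=\sum_s a_s\sigma_s,\qquad\quad B:L_1\to\ell_\infty,\quad Bf=(\mathbb E\,f\sigma_s)_s .$$
Therefore, by the mapping property and Lemma 1(2),
$$P\varepsilon(u;\ell_\infty)\le P\varepsilon(Au;L_1)=\varepsilon(Au;L_1)\le\varepsilon(u;\ell_2)\le1.\qquad\square$$

### Proof of (b) and (c)

For a finite family $f=(f_i)$ in $E$, put $w(f)=\sup_{\varphi\in B_{E'}}\big(\sum_i|\varphi(f_i)|^2\big)^{1/2}$.

**Lemma 3.** *If $a\in B_E$, then $I\pi\big(a^{n-2}\sum_if_ig_i\,;E\big)\le C\,w(f)\,w(g)$.*

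*Proof.* Contractions do not increase $w$. By Lemma 1(3) we may therefore take $E=\ell_\infty^m$ and estimate $\pi$. In this space $w(f)=\max_s(\sum_i|f_i(s)|^2)^{1/2}$.

A functional of norm one for $\pi$ is an $n$-homogeneous polynomial $p$ of supremum norm one. Let $\check p$ be its symmetric $n$-linear form, and put $b=\check p(a,\dots,a,\cdot,\cdot)$. By polarization, $\|b\|\le n^n/n!\le e^n$. Let $K$ be the least constant such that
$$\Big|\sum_i b(f_i,g_i)\Big|\le K\,w(f)\,w(g)$$
for all finite families. It is finite, since $K\le\sum_{s,s'}|b(e_s,e_{s'})|$ by Cauchy–Schwarz. It suffices to show that $K\le8\|b\|$.

For a random vector $X$ in $\ell_\infty^m$, defined on a finite probability space, put $[X]=\max_s(\mathbb E|X(s)|^2)^{1/2}$. Applying the definition of $K$ to the families $\sqrt{\Pr(\omega)}\,X(\omega)$ and $\sqrt{\Pr(\omega)}\,Y(\omega)$ gives
$$|\mathbb E\,b(X,Y)|\le K[X][Y].$$

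Now suppose $w(f),w(g)\le1$. Take $X=\sum\sigma_if_i$ and $Y=\sum\sigma_ig_i$, where the $\sigma_i$ are independent uniform signs. Expanding the powers shows that $\mathbb E|X(s)|^2\le1$ and $\mathbb E|X(s)|^4\le3$. Write $X=X_0+X_1$, where $X_0(s)=X(s)/\max(1,|X(s)|)$. Then
$$\|X_0\|_\infty\le1,\qquad |X_1(s)|=(|X(s)|-1)_+\le\tfrac14|X(s)|^2,$$
so $[X_1]\le\sqrt3/4$. Splitting $Y$ in the same way, we get
$$
\Big|\sum_i b(f_i,g_i)\Big|=|\mathbb E\,b(X,Y)|
=\big|\mathbb E\,b(X_0,Y_0)+\mathbb E\,b(X_0,Y_1)+\mathbb E\,b(X_1,Y)\big|
\le\|b\|+\tfrac{\sqrt3}{2}K .
$$
Thus $K\le\|b\|+\frac{\sqrt3}2K$. Since $\sqrt3/2<7/8$, it follows that $K\le8\|b\|$. $\square$

Write $v=t^{n-2}\sum_ix_ih_i$, where $h_i=\sum_j\chi(ij)y_j$. By (3), the pair $(w(x),w(h))$ equals $(1,\sqrt q)$ in $\ell_2$ and $(\sqrt q,q)$ in $\ell_1$. Lemmas 3 and 1(2) give
$$I\pi(v;\ell_2)\le Cq^{1/2},\qquad PI\pi(v;\ell_1)=I\pi(v;\ell_1)\le Cq^{3/2}.$$
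Since $(I\pi)'=P\varepsilon$, the first bound and (4) give $P\varepsilon(v;\ell_2)\ge q^{3/2}/(C\,n!)$.

Finally, $|\sum\chi(ij)x_iy_j|\le\|x\|_1\|y\|_1$ for scalar $x_i,y_j$, so $\varepsilon(v;\ell_\infty)\le1$. By (4), $\pi(v;\ell_1)\ge q^2/n!$. This proves Proposition 2. $\square$

## 4. The ideals

Let $\mathcal Q_\beta(E)=(\otimes^{n,s}E,\beta)'$, regarded as a space of $n$-homogeneous polynomials on $E$. The maximal ideal associated with $\beta$ is $\mathcal Q_{\beta'}$ (see [FH]).

We have $\mathcal P=\mathcal Q_\pi$ and $\mathcal P_I=\mathcal Q_\varepsilon$. A polynomial on $E$ is *extendible* if it extends continuously to every superspace of $E$, and its $\mathcal P_e$-norm is the least bound with which this is always possible. Since $J_E$ extends to a contraction on every superspace, it is enough to extend to $\ell_\infty(B_{E'})$. So (1) and Hahn–Banach give $\mathcal P_e=\mathcal Q_{I\pi}$ isometrically.

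An operator $T:E\to F$ belongs to $\mathcal L_r$ if, as a map into $F''$, it factors as
$$E\xrightarrow{A}L_r(\mu)\xrightarrow{B}F''.$$
Its norm is $\|T\|_{\mathcal L_r}=\inf\|A\|\|B\|$. For a polynomial ideal $\mathcal Q$, the ideals $\mathcal Q\circ\mathcal L_\infty$ and $\mathcal Q\circ\mathcal L_1^{-1}$ consist of the polynomials for which the respective norm is finite:
$$
\|p\|_{\mathcal Q\circ\mathcal L_\infty}=\inf_{p=\tilde p\circ T}\|\tilde p\|_{\mathcal Q}\|T\|_{\mathcal L_\infty}^n,\qquad
\|p\|_{\mathcal Q\circ\mathcal L_1^{-1}}=\sup_{\|T\|_{\mathcal L_1}\le1}\|p\circ T\|_{\mathcal Q}.
$$
We claim that, isometrically,
$$
\mathcal Q_{I\beta}=\mathcal Q_\beta\circ\mathcal L_\infty,\qquad \mathcal Q_{P\beta}=\mathcal Q_\beta\circ\mathcal L_1^{-1}.\tag{6}
$$

Suppose that two s-tensor norms $\alpha,\gamma$ agree on every $L_r(\mu)$, and that $T$ factors as above. By Lemma 1(5),
$$
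\alpha(T\xi;F)=\alpha(BA\xi;F'')\le\|B\|^n\gamma\big(A\xi;L_r(\mu)\big)\le\|B\|^n\|A\|^n\gamma(\xi;E).\tag{7}
$$
Hence $\|p\circ T\|_{\mathcal Q_\gamma}\le\|p\|_{\mathcal Q_\alpha}\|T\|_{\mathcal L_r}^n$. By Lemma 1(2), this applies to $(\alpha,\gamma,r)=(\beta,I\beta,\infty)$ and to $(P\beta,\beta,1)$. We obtain the contractive inclusions
$$\mathcal Q_\beta\circ\mathcal L_\infty\subset\mathcal Q_{I\beta},\qquad \mathcal Q_{P\beta}\subset\mathcal Q_\beta\circ\mathcal L_1^{-1}.$$

The reverse inclusions come from (1). By Hahn–Banach, each $p\in\mathcal Q_{I\beta}(E)$ equals $\tilde p\circ J_E$ with $\|\tilde p\|_{\mathcal Q_\beta}=\|p\|_{\mathcal Q_{I\beta}}$, and $\|J_E\|_{\mathcal L_\infty}\le1$. Likewise, every polynomial $p$ on $E$ satisfies $\|p\|_{\mathcal Q_{P\beta}}=\|p\circ Q_E\|_{\mathcal Q_\beta}$, and $\|Q_E\|_{\mathcal L_1}\le1$. This proves (6).

The duals of the norms in the table are, from top to bottom,
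$$\varepsilon,\quad IP\varepsilon,\quad P\varepsilon,\quad I\pi,\quad PI\pi,\quad \pi .$$
So (6) gives the table, and the Theorem is proved. $\blacksquare$

## Appendix. Proof of Lemma 1

We use two textbook facts [DF, §§6, 23]. In both, $M$ is finite-dimensional and $\delta>0$.

- **Local structure.** For $r\in\{1,\infty\}$, an inclusion $M\subset L_r(\mu)$ factors as $M\xrightarrow{A}\ell_r^m\xrightarrow{B}L_r(\mu)$ for some $m$, with $\|A\|\|B\|\le1+\delta$.
- **Local reflexivity.** If $M\subset E''$, some operator $M\to E$ of norm at most $1+\delta$ fixes $M\cap E$ pointwise.

With $m$ arbitrary, define
$$
\beta_\infty(\xi;E)=\sup_{\|A:E\to\ell_\infty^m\|\le1}\beta(A\xi;\ell_\infty^m),\qquad
\beta_1(\xi;E)=\inf_{\substack{\|B:\ell_1^m\to E\|\le1\\ B\eta=\xi}}\beta(\eta;\ell_1^m).
$$
Both have the mapping property, and $\beta_\infty\le\beta\le\beta_1$. Both are finitely generated: the first because operators into $\ell_\infty^m$ extend with the same norm, and the second because $B$ has finite rank.

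Let $\xi\in\otimes^{n,s}M$ with $M\subset L=L_r(\mu)$. Local structure gives
$$\beta(\xi;L)\le(1+\delta)^n\beta_\infty(\xi;M)\quad(r=\infty),\qquad
\beta_1(\xi;L)\le(1+\delta)^n\beta(\xi;M)\quad(r=1).$$
Taking infima over $M$ and $\delta$ shows that $\beta_r=\beta$ on $L_r(\mu)$.

Contractions into $\ell_\infty^m$ extend along $J_E$, and contractions from $\ell_1^m$ lift through $Q_E$, in both cases to contractions. Therefore
$$\beta_\infty(\xi;E)=\beta_\infty(J_E\xi)=I\beta(\xi;E),\qquad
\beta_1(\xi;E)=\inf_{Q_E\eta=\xi}\beta_1(\eta)=P\beta(\xi;E).$$
This proves parts 2 and 3.

By (1), the hulls are seminorms that depend monotonically on $\beta$. Taking $m=1$ gives $I\beta\ge\varepsilon$ and $P\beta(f^n)\le\|f\|^n$, whence $P\beta\le\pi$. Idempotence follows from (1) and part 2. This proves part 1.

For finite-dimensional $E$, with $B$ ranging over all contractions $\ell_1^m\to E'$,
$$(P\beta)'(\xi;E)=\sup_B\ \sup_{\beta(\eta;\ell_1^m)<1}|\langle\xi,B\eta\rangle|=\sup_B\beta'(B'\xi;\ell_\infty^m)=I(\beta')(\xi;E).$$
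Finite generation and $\beta''=\beta$ now give part 4.

For part 5, choose a finite-dimensional $M_0\subset E$ with $\xi\in\otimes^{n,s}M_0$. Local reflexivity gives $\beta(\xi;E)\le\beta(\xi;M)$ for every finite-dimensional $M$ with $M_0\subset M\subset E''$. Taking the infimum gives $\beta(\xi;E)\le\beta(\xi;E'')$. The reverse inequality is the mapping property. $\square$
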